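# The shuffle decomposition problem for regular languages is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm decides whether a regular language is the shuffle of two languages different from {ε}. This settles a problem of Câmpeanu, Salomaa and Vágvölgyi. Over three letters the problem is $\Sigma^0_2$-complete, even for star-free languages. It is already undecidable over two letters, where the version with regular factors is $\Sigma^0_1$-complete and the existence of a shuffle square root is $\Pi^0_1$-complete. Some binary regular language is decomposable but has no recursively enumerable factor. The proofs are phrased with the rely quotient of Hayes's rely-guarantee algebra, treating each factor as an environment that constrains the other.

## 1. The problem and the results

For words $u,v$, let $u\parallel v$ be their *shuffle*, the set of all their interleavings. For languages, $X\parallel Y$ is the union of the sets $u\parallel v$ with $u\in X$ and $v\in Y$.

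A *decomposition* of $R$ is an equality $R=X\parallel Y$ with $X\ne\{\varepsilon\}$ and $Y\ne\{\varepsilon\}$. We then call $X$ and $Y$ *factors* of $R$. A language without a decomposition is *prime*, and a language of the form $Z\parallel Z$ is a *square*. Regular languages are given by finite automata.

The *shuffle decomposition problem* asks whether a given regular language has a decomposition. In other words, it asks whether a finite-state behaviour is the interleaving of two independent processes.

### Previous results

Câmpeanu, Salomaa and Vágvölgyi [4] proved that the problem is decidable for commutative regular languages and for locally testable languages. They also proved it undecidable for context-free languages, and they left the regular case open. Eremondi, Ibarra and McQuillan [6] describe that case as a long-standing open problem. Their accompanying talk also lists the version with regular factors as open.

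The equation $R=X\parallel Y$ is decidable when regular $R$ and $Y$ are both given [9, 10]. Recent undecidability results on shuffle, such as [11], concern problems with context-free inputs. I know of no earlier undecidability result for decomposition or square roots of regular languages.

### New results

**Theorem 1.** Over any fixed alphabet of at least three letters, the shuffle decomposition problem is $\Sigma^0_2$-complete. It remains so for star-free languages.

**Theorem 2.** From a finite nonempty set $T$ of Wang tiles one can compute a regular language $R_T\subseteq\{a,b\}^*$ such that the three statements in each row are equivalent.

| | Tilings | Factors | Square roots |
|---|---|---|---|
| (i) | $T$ tiles the plane | $R_T$ has a decomposition | $R_T$ is a square |
| (ii) | $T$ has a periodic tiling | $R_T$ has a regular factor | $R_T$ is the square of a regular language |
| (iii) | $T$ has a computable tiling | $R_T$ has a recursively enumerable factor | $R_T$ is the square of a decidable language |

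**Corollary 3.** The following hold for regular languages over two letters.

1. The decomposition problem is undecidable. It stays undecidable if the factors must belong to any fixed class that contains the regular languages.
2. Having a decomposition into two regular languages is $\Sigma^0_1$-complete. So is being the square of a regular language.
3. Being a square is $\Pi^0_1$-complete.
4. Some regular language has a decomposition but has no regular factor, and indeed no recursively enumerable factor.

Two letters are optimal for undecidability of decomposition, since unary languages are commutative.

### Related ideas

Hayes [8] lets the rely condition of a component be an arbitrary process, and introduces the *rely quotient* as the adjoint of parallel composition. In his law for introducing a parallel composition, each component guarantees the process on which the other relies.

Our lower bounds involve a similar mutual dependence, which we write in his quotient notation. We design $R$ so that its factors must contain certain words, and the quotient by those words then confines the opposite factor. For languages, the quotient itself already appears in [4, 9, 10].

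Undecidable colouring problems on graphs presented by automata [1] are a precedent for the constraints we encode. The additional difficulty here is to express all the constraints by one exact equation $X\parallel Y=R$.

### Results used without proof

A *Fractran program* is a finite list of positive fractions. It maps a positive integer $n$ to $np/q$, where $p/q$ is the first fraction for which this is an integer. It halts if there is no such fraction.

* **(F)** Deciding whether a Fractran program halts from every positive integer is $\Pi^0_2$-complete [5, §2].

A *Wang tile* $t$ has four edge colours $t^N,t^E,t^S,t^W$. A *tiling* is a map $\mathbb Z^2\to T$ in which adjacent edges have equal colours. It is *periodic* if it has periods $(p,0)$ and $(0,p)$ for some $p\geq1$.

* **(T1)** The existence of a tiling is $\Pi^0_1$-complete [2].
* **(T2)** The existence of a periodic tiling is $\Sigma^0_1$-complete. Tile sets with a periodic tiling and tile sets with no tiling are recursively inseparable [7]; see also [3].
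* **(T3)** Some tile set has a tiling but no computable tiling [12].

We also use standard facts about regular and star-free languages.

## 2. The rely quotient and the upper bounds

For languages, refinement is reverse inclusion and the rely quotient is
$$R/\!\!/Y=\{x : x\parallel Y\subseteq R\}.$$
Its defining adjunction is
$$X\parallel Y\subseteq R\iff X\subseteq R/\!\!/Y\iff Y\subseteq R/\!\!/X. \tag{1}$$
In particular, if $R=X\parallel Y$ and $E\subseteq X$, then $Y\subseteq R/\!\!/E$.

Every language $R$ that we construct contains $\varepsilon$. In that case $R=X\parallel Y$ implies
$$\varepsilon\in X\cap Y\qquad\text{and}\qquad X\cup Y\subseteq R. \tag{2}$$
Enlarging the alphabet therefore creates no new decompositions.

**Lemma 4.** For regular languages, having a decomposition is in $\Sigma^0_2$, and being a square is in $\Pi^0_1$. Both properties are in $\Sigma^0_1$ when the unknown languages must be regular.

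*Proof.* Let $\Gamma$ be the alphabet. Call a pair $X,Y\subseteq\Gamma^{\le n}$ *$n$-good* if $X\parallel Y$ and $R$ agree on $\Gamma^{\le n}$. This is decidable, and truncating an $(n+1)$-good pair gives an $n$-good pair.

The empty language is decomposable. By König's lemma, a nonempty $R$ is decomposable exactly when there are nonempty words $u,v$ such that, for every $n\ge |uv|$, some $n$-good pair has $u\in X$ and $v\in Y$. This is a $\Sigma^0_2$ condition.

Likewise, $R$ is a square exactly when for every $n$ some $n$-good pair has $X=Y$. For regular unknowns, enumerate automata and test the equation. ∎

## 3. Three letters: proof of Theorem 1

Let $Q$ be a finite set of quadruples of positive integers. Let $G_Q$ be the undirected graph on $\mathbb N=\{0,1,\dots\}$ with the edge $\{0,1\}$ and the edges
$$\{r+mj,\ s+nj\}\qquad\text{for }(r,s,m,n)\in Q,\ j\ge0.$$

We work over $\{a,b,\#\}$. Let $\pi$ erase $\#$. The *level* of a word $w$ is $\bigl||w|_a-|w|_b\bigr|$. Define
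$$
\begin{aligned}
P&=\#\{a,b\}^*\ \cup\ a^*\#\ \cup\ b^*\#,\\
M&=\{w:|w|_\#\ge2\},\\
B_0&=\{w\in M:\pi(w)\in\{ab,ba\}^*\},\\
B_1&=\{a\#\#\}\ \cup\bigcup_{(r,s,m,n)\in Q}a^rb^s(a^mb^n)^*\#\#,\\
L_Q&=\{\varepsilon\}\ \cup\ P\ \cup\ \bigl(M\setminus(B_0\cup B_1)\bigr).
\end{aligned}
$$

The language $L_Q$ is effectively regular. It is also star-free:

* This is clear for $P$ and $M$.
* It holds for $B_1$ because $a^mb^n$ is primitive, and $w^*$ is star-free for primitive $w$.
* The language $\pi^{-1}(\{ab,ba\}^*)$ is accepted by an automaton that tracks $|w|_a-|w|_b$ in $\{-1,0,1\}$ and otherwise enters a sink. Every word either acts idempotently or has a cube that sends all states to the sink. The automaton is thus aperiodic, so $B_0$ is star-free.

**Proposition 5.** $L_Q$ is prime if and only if $G_Q$ is connected.

*Proof.* Say that nonempty words $u,v\in L_Q$ *conflict* if $u\notin L_Q/\!\!/\{v\}$. Every nonempty word of $L_Q$ contains $\#$, so $u\parallel v\subseteq M$. Hence $u$ and $v$ conflict exactly when $u\parallel v$ meets $B_0\cup B_1$.

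**Step 1. Conflicting words have levels that are equal or adjacent in $G_Q$.**

Let $z\in u\parallel v$. If $z\in B_0$, then $|z|_a=|z|_b$, so $u$ and $v$ have equal levels.

If $z\in B_1$, then each of $u,v$ contains exactly one $\#$, as its last letter. Both therefore lie in $a^*\#\cup b^*\#$. If $z=a\#\#$, then $\{u,v\}=\{a\#,\#\}$. Otherwise $z=a^rb^s(a^mb^n)^j\#\#$ contains both $a$ and $b$, which forces
$$\{u,v\}=\{a^{r+mj}\#,\ b^{s+nj}\#\}.$$
In both cases the levels are adjacent.

**Step 2. If $G_Q$ is disconnected, then $L_Q$ has a decomposition.**

Fix a component of $G_Q$. Let $X$ consist of $\varepsilon$ and the nonempty words of $L_Q$ whose level lies in that component. Let $Y$ consist of $\varepsilon$ and the other nonempty words of $L_Q$.

Each level $k$ contains the word $a^k\#$, so neither language is $\{\varepsilon\}$. Step 1 gives $X\parallel Y\subseteq L_Q$. Conversely, $L_Q=X\cup Y\subseteq X\parallel Y$.

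**Step 3. Every nonempty $w\in L_Q$ conflicts with a word of $P$.**

Write $\bar x$ for $x$ with $a$ and $b$ exchanged, and put $w^\dagger=\#\,\overline{\pi(w)}\in P$. Interleave $w$ and $w^\dagger$ so that each $a$ or $b$ of $w$ is immediately followed by its counterpart. The result lies in $B_0$.

**Step 4. If $G_Q$ is connected, so is the conflict graph on $P$.**

Let $u,u'\in P$. Suppose that $\pi(u')$ equals $\pi(u)$, or is obtained from it by deleting two adjacent letters $ab$ or $ba$. Then $u'$ also conflicts with $u^\dagger$. Indeed, pair the surviving letters with their counterparts as in Step 3. The counterparts of the two deleted letters form a block $ba$ or $ab$ by themselves.

Since $P$ contains $\#x$ for every $x\in\{a,b\}^*$, these deletions can be repeated. Thus every word of $P$ of level $k$ is connected to $a^k\#$ or to $b^k\#$. These two words conflict, because $(ab)^k\#\#\in B_0$. So all words of $P$ of a given level are connected.

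Finally, $B_1$ gives, for each edge of $G_Q$, a conflict between words of $P$ at its two levels.

**Step 5. If $G_Q$ is connected, then $L_Q$ is prime.**

Suppose $L_Q=X\parallel Y$. A word of $P$ has just one $\#$, so it is not a shuffle of two nonempty words of $L_Q$. By (2), $P\subseteq X\cup Y$. We may assume $\#\in X$.

If $u\in P\cap X$ conflicts with $v\in P$, then $v\notin Y$, and hence $v\in X$. Step 4 now gives $P\subseteq X$. By (1), (2) and Step 3,
$$Y\subseteq L_Q\cap(L_Q/\!\!/P)=\{\varepsilon\}.\qquad ∎$$

*Proof of Theorem 1.* Take a Fractran program with partial step function $f$. Define $g$ on the positive integers by $g(2)=2$ and, for $n\ge1$,
$$
g(2n+2)=2n,\qquad
g(2n-1)=\begin{cases}2f(n)-1&\text{if }f(n)\text{ is defined},\\ 2n&\text{otherwise.}\end{cases}
$$

Let $d$ be the product of the program's denominators. Which fraction applies to $n$, if any, depends only on $n$ modulo $d$. Let $Q$ contain $(4,2,2,2)$ and, for each $1\le r\le d$, the quadruple

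* $(2r-1,\ 2f(r)-1,\ 2d,\ 2dp/q)$ if the program applies $p/q$ to $r$;
* $(2r-1,\ 2r,\ 2d,\ 2d)$ if no fraction applies to $r$.

The edges of $G_Q$ are then $\{0,1\}$ and the pairs $\{k,g(k)\}$ for positive $k\ne2$.

The $g$-orbit of $k$ reaches $2$ exactly when that of $g(k)$ does. So a positive integer is connected to $2$ exactly when its orbit reaches $2$. This holds for every even $k$, and it holds for $2n-1$ exactly when the program halts from $n$.

By Proposition 5, $L_Q$ is prime exactly when the program halts from every positive integer. Now apply (F) and Lemma 4. ∎

**Example.** For $Q=\{(2,1,2,1),(1,4,2,6)\}$ we get
$$B_1=\bigl(a\ \cup\ (a^2b)^+\ \cup\ ab^4(a^2b^6)^*\bigr)\#\#.$$
Here $G_Q$ is the graph of the $3x+1$ map, with the vertex $0$ attached to $1$. This explicit star-free language $L_Q$ is prime if and only if the Collatz conjecture is true.

## 4. Two letters: tilings as shuffle constraints

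The alphabet is now $\{a,b\}$. From $T$ we construct regular languages $C$ (candidate words), $K$ (required words) and $B$ (forbidden words). A *solution* is a pair $U,V\subseteq C$ such that
$$K\subseteq U\parallel V\qquad\text{and}\qquad(U\parallel V)\cap B=\emptyset. \tag{3}$$
This section relates solutions to tilings. Section 5 converts (3) into a single equation.

### 4.1 Folding the plane

We use the standard folding of the plane onto a quadrant. A *stack* is a tuple $q=(t_1,t_2,t_3,t_4)\in T^4$. Maps $f:\mathbb Z^2\to T$ correspond bijectively to maps $\tau:\mathbb N^2\to T^4$ through
$$\tau(i,j)=\bigl(f(i,j),\ f(-1-i,j),\ f(i,-1-j),\ f(-1-i,-1-j)\bigr).$$
Put
$$
\begin{aligned}
\operatorname{right}(q)&=(t_1^E,t_2^W,t_3^E,t_4^W),&\operatorname{left}(q)&=(t_1^W,t_2^E,t_3^W,t_4^E),\\
\operatorname{top}(q)&=(t_1^N,t_2^N,t_3^S,t_4^S),&\operatorname{bottom}(q)&=(t_1^S,t_2^S,t_3^N,t_4^N).
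\end{aligned}
$$
Call $q$ *admissible at* $(i,j)$ if both of the following hold:

* if $i=0$, then $t_1^W=t_2^E$ and $t_3^W=t_4^E$;
* if $j=0$, then $t_1^S=t_3^N$ and $t_2^S=t_4^N$.

Then $f$ is a tiling exactly when, for all $i,j$, the stack $\tau(i,j)$ is admissible at $(i,j)$ and
$$\operatorname{right}\tau(i,j)=\operatorname{left}\tau(i+1,j),\qquad \operatorname{top}\tau(i,j)=\operatorname{bottom}\tau(i,j+1).$$
We call such a $\tau$ a *folded tiling*.

### 4.2 Forcing two words to run in lockstep

For a nonempty sequence $x=(x_1,\dots,x_r)$ of positive integers, put
$$[x]=b\,a^{x_1}\,b\cdots a^{x_r}\,b,\qquad \langle x\rangle=bb\,a^{x_1}\,bb\cdots a^{x_r}\,bb.$$
An equation $z=x+y$ means that the three sequences have the same length and add entrywise.

**Lemma 6.** Let $x,y,z$ be such sequences, and let $n\ge1$.

1. $\langle z\rangle\in[x]\parallel[y]$ if and only if $z=x+y$.
2. $\langle z\rangle a^nb\in[x]\parallel[y]$ if and only if, after possibly exchanging $x$ and $y$, we have $y=(y',n)$ and $z=x+y'$.
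3. $ba^n\langle z\rangle\in[x]\parallel[y]$ if and only if, after possibly exchanging $x$ and $y$, we have $y=(n,y')$ and $z=x+y'$.

*Proof.* The conditions are clearly sufficient.

For necessity, note that neither $[x]$ nor $[y]$ has two adjacent $b$'s. So each block $bb$ in an interleaving takes one $b$ from each word. In cases 1 and 2, the $k$-th block therefore consists of the $k$-th $b$ of each word, and there are $x_k+y_k$ letters $a$ between blocks $k$ and $k+1$. This proves case 1.

In case 2, suppose the final $b$ comes from $[y]$. As $[x]$ ends in $b$, it is exhausted at the last block $bb$. The whole suffix $a^nb$ thus comes from $[y]$. Case 3 follows by reversal. ∎

### 4.3 The constraints

Enumerate the stacks as $q_1,\dots,q_k$. Set
$$\alpha=999,\qquad\beta=1999,\qquad H=\{1000t+6:1\le t\le2k\},\qquad\sigma=1000(2k+1)+12.$$
The map $h\mapsto\sigma-h$ is an involution of $H$. Define a surjection $q:H\to T^4$ by
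$$q(h)=q(\sigma-h)=q_t\qquad\text{for }h=1000t+6,\ 1\le t\le k.$$

Write $n^{(i)}$ for $i$ consecutive entries equal to $n$. The *cell words* are
$$c(i,j,h)=[h,\alpha^{(i)},\beta^{(j)},h]\qquad(i,j\ge0,\ h\in H).$$
A cell word determines $i$, $j$ and $h$. It *represents* the stack $q(h)$ at the cell $(i,j)$.

Let $C$ consist of the words $c(i,j,h)$ with $q(h)$ admissible at $(i,j)$. Let $K$ consist of the words
$$\langle\sigma,(2\alpha)^{(i)},(2\beta)^{(j)},\sigma\rangle\qquad(i,j\ge0). \tag{4}$$
Let $B$ consist of the following words, for $i,j\ge0$ and $h,h'\in H$:
$$\langle h+h',(2\alpha)^{(i)},(2\beta)^{(j)},h+\beta\rangle\,a^{h'}b\qquad\text{if }\operatorname{top}q(h)\ne\operatorname{bottom}q(h'), \tag{5}$$
$$ba^{h'}\,\langle h+\alpha,(2\alpha)^{(i)},(2\beta)^{(j)},h+h'\rangle\qquad\text{if }\operatorname{right}q(h)\ne\operatorname{left}q(h'). \tag{6}$$

Admissibility of a stack depends only on whether $i=0$ and whether $j=0$. Hence $C$, $K$ and $B$ are finite unions of languages of the form $uv^*w^*z$. They are effectively regular.

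**Lemma 7.** The unordered pairs of cell words whose shuffle contains (4), (5) or (6) are exactly the following.

* For (4): the pairs $\{c(i,j,g),\ c(i,j,\sigma-g)\}$ with $g\in H$.
* For (5): the pair $\{c(i,j,h),\ c(i,j+1,h')\}$.
* For (6): the pair $\{c(i,j,h),\ c(i+1,j,h')\}$.

*Proof.* By Lemma 6, each listed pair has the stated word in its shuffle.

Conversely, two entries from $\{\alpha,\beta\}$ sum to $2\alpha$ only if both are $\alpha$, and to $2\beta$ only if both are $\beta$. Together with Lemma 6(1), this settles (4).

For (5), apply Lemma 6(2). The longer sequence ends in $h'$, so it also begins with $h'$. The shorter one therefore begins and ends with $h$. In both sequences, the $i+j$ entries after the first are $\alpha^{(i)},\beta^{(j)}$. The sum $h+\beta$ shows that the remaining interior entry of the longer sequence is $\beta$.

For (6), use Lemma 6(3) and argue in the same way from the other end. ∎

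**Lemma 8.**

1. If $\tau$ is a folded tiling and $U_\tau=\{c(i,j,h):q(h)=\tau(i,j)\}$, then $(U_\tau,U_\tau)$ is a solution.
2. If $(U,V)$ is a solution, then $U$ represents at least one stack at every cell. Choosing any one such stack at each cell gives a folded tiling.

*Proof.* Part 1 follows from Lemma 7 and the identity $q(h)=q(\sigma-h)$.

For part 2, the inclusion $K\subseteq U\parallel V$ and Lemma 7 give, at each cell, a stack $\rho(i,j)$ represented in both $U$ and $V$. Since $U\parallel V$ avoids $B$, any stack represented in $U$ matches any stack represented in $V$ at an adjacent cell.

Now choose any stack $\tau(i,j)$ represented in $U$ at each cell. It is admissible because $U\subseteq C$. Applying the matching property three times gives
$$\operatorname{right}\tau(i,j)=\operatorname{left}\rho(i+1,j)=\operatorname{right}\rho(i,j)=\operatorname{left}\tau(i+1,j).$$
The vertical condition follows in the same way. ∎

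## 5. From the constraints to one equation

The *degree* of a word is its length modulo $1000$, taken in $\{0,\dots,999\}$. Let $\Delta_d$ be the regular language of all binary words of degree $d$. Put
$$c_0=a^{14}b,\qquad C'=C\cup\{c_0\}.$$
We need three properties of the construction.

* **(P1)** $C'\subseteq\Delta_{15}$, $\ K\cup B\subseteq\Delta_{30}$, and $K\cap B=\emptyset$.
* **(P2)** Every word of $C'$ ends in $b$ and contains $c_0$ as a subsequence.
* **(P3)** $c_0\parallel C'$ is disjoint from $K\cup B$.

For (P1), the word $c(i,j,h)$ has length $1+2(h+1)+1000i+2000j$, which is $15$ modulo $1000$. Each word of $K\cup B$ is a shuffle of two cell words. The number of $b$'s is even in words of $K$ and odd in words of $B$.

Property (P2) is immediate.

For (P3), every word of $K\cup B$ has at least two disjoint blocks $bb$. No word of $C'$ has adjacent $b$'s, so each block would use a different $b$ of $c_0$. But $c_0$ has only one.

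Define the effectively regular languages
$$
\begin{aligned}
I&=C'\parallel aaa,\\
J&=(C'\parallel C')\setminus(K\cup B),\\
Z_0&=\{\varepsilon,\ a,\ aaa,\ c_0\}\cup I\cup J\cup\Delta_7\cup\Delta_8\cup\Delta_{33}\cup\Delta_{45}\cup\Delta_{200},\\
R_T&=(Z_0\parallel Z_0)\cup K.
\end{aligned}
$$
We write $R=R_T$. Note that $Z_0\subseteq R$.

The layer $\Delta_{200}$ will restrict the degrees in any factor, and so force $a$ and $aaa$ into both factors. The quotient by these two words will then confine the factors in degrees $15$ and $30$. The other layers $\Delta_d$ absorb unwanted products.

All degrees of words of $Z_0$ lie in
$$D=\{0,1,3,7,8,15,18,30,33,45,200\}.$$
Sums of two elements of $D$ are less than $1000$. For the degrees we need, the table lists every representation as such a sum, and the resulting part of $R$. The row for $30$ uses $c_0\parallel c_0\subseteq J$, which follows from (P3).

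| $d$ | Representations in $D+D$, up to order | $R\cap\Delta_d$ |
|---|---|---|
| 0 | $0+0$ | $\{\varepsilon\}$ |
| 1 | $0+1$ | $\{a\}$ |
| 2 | $1+1$ | $\{a^2\}$ |
| 3 | $0+3$ | $\{a^3\}$ |
| 6 | $3+3$ | $\{a^6\}$ |
| 18 | $0+18,\ \ 3+15$ | $C'\parallel aaa$ |
| 30 | $0+30,\ \ 15+15$ | $J\cup K$ |
| 31 | $1+30$ | $J\parallel a$ |

**Lemma 9.** If $(U,U)$ is a solution, then $R=(Z_0\cup U)\parallel(Z_0\cup U)$.

*Proof.* The right side contains $Z_0\parallel Z_0$, and it contains $K$ by (3). So it contains $R$.

It remains to show $U\parallel(Z_0\cup U)\subseteq R$. The following cases are exhaustive.

* $U\parallel(U\cup\{c_0\})\subseteq(C'\parallel C')\setminus B\subseteq J\cup K$, by (3) and (P3).
* $U\parallel\varepsilon\subseteq\Delta_{15}\subseteq\Delta_7\parallel\Delta_8$, by splitting off the first seven letters.
* $U\parallel a\subseteq\Delta_{16}\subseteq\Delta_8\parallel\Delta_8$, by splitting off the first eight letters.
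* $U\parallel aaa\subseteq I$.
* $U\parallel I\subseteq\Delta_{33}$ and $U\parallel J\subseteq\Delta_{45}$.
* $U\parallel\Delta_d\subseteq c_0\parallel\Delta_d$ for $d\in\{7,8,33,45,200\}$. Indeed, a word on the left contains $c_0$ as a subsequence by (P2), and deleting that subsequence leaves a word of degree $d$.

In each case the last language is contained in $R$. ∎

**Lemma 10.** If $R=X\parallel Y$ is a decomposition, then $(X\cap C,\ Y\cap C)$ is a solution.

*Proof.* Let $D_X$, $D_Y$ and $D_R$ be the sets of degrees occurring in $X$, $Y$ and $R$. We have
$$D_R\subseteq D+D\subseteq[0,90]\cup(200+D)\subseteq[0,90]\cup[200,245]\cup\{400\}. \tag{7}$$
By (2), $D_X$ and $D_Y$ are subsets of $D_R$. Their sums are therefore at most $800$, so $D_X+D_Y=D_R$ as sets of integers.

**Step 1. Both factors have all their degrees in $D$.**

Each factor contains a nonempty word, and $R\cap\Delta_0=\{\varepsilon\}$. So $D_X$ and $D_Y$ both contain a positive number. Since $\max D_R=400$, neither contains $400$.

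On the other hand, $400\in D_R=D_X+D_Y$. By (7), the only remaining representation is $200+200$. Thus $200\in D_X\cap D_Y$.

For every $d\in D_X\cup D_Y$ we now have $d+200\in D_R$. By (7), $d\in D$.

**Step 2. Both factors contain $a$ and $aaa$.**

The degrees $2$ and $6$ occur in $R$. Their only representations in $D+D$ are $1+1$ and $3+3$. So both factors contain words of degrees $1$ and $3$. By (2) and the table, these words are $a$ and $aaa$.

**Step 3. The quotient confines both factors.**

By Step 2 and (1),
$$X\cup Y\subseteq R/\!\!/\{a,aaa\}.$$
Let $x\in X\cup Y$.

If $x$ has degree $15$, then $x\,aaa\in R\cap\Delta_{18}$, so $x\,aaa\in c\parallel aaa$ for some $c\in C'$. As $c$ ends in $b$, none of the last three letters comes from $c$. Hence $x=c\in C'$.

If $x$ has degree $30$, then $xa\in R\cap\Delta_{31}=J\parallel a$. All words of $J$ end in $b$, so the same argument gives $x\in J$. In particular, neither factor contains a word of $K$.

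**Step 4. The constraints (3) hold.**

Let $w\in K$, and choose $u\in X$ and $v\in Y$ with $w\in u\parallel v$. By Step 1 and the table, the degrees of $u$ and $v$ are either $0$ and $30$ in some order, or both $15$.

In the first case one word is $\varepsilon$ and the other is $w$, contrary to Step 3. So both have degree $15$, and they lie in $C'$ by Step 3. By (P3) neither is $c_0$. This proves $K\subseteq(X\cap C)\parallel(Y\cap C)$.

Finally, $(X\cap C)\parallel(Y\cap C)\subseteq R\cap\Delta_{30}=J\cup K$, which is disjoint from $B$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Since $R_T\ne\{\varepsilon\}$, every square root of $R_T$ is a factor. So in each row the third statement implies the second.

**The first statement implies the third.** Let $\tau$ be the folding of a tiling. By Lemmas 8 and 9, $R_T$ is the square of $Z_0\cup U_\tau$. If the tiling is computable, this language is decidable.

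If the tiling is periodic with period $p$, then $\tau(i,j)$ depends only on $i$ and $j$ modulo $p$. Since
$$c(i,j,h)=ba^hb\,(a^\alpha b)^i\,(a^\beta b)^j\,a^hb, \tag{8}$$
the language $U_\tau$ is then regular, and so is $Z_0\cup U_\tau$.

**The second statement implies the first.** Let $X$ be a factor of $R_T$. By Lemmas 10 and 8, for every $(i,j)$ there is an $h$ with $c(i,j,h)\in X\cap C$, and any choice of these $h$ gives a folded tiling. This proves row (i).

If $X$ is recursively enumerable, choose $h$ by enumerating $X\cap C$ until a word $c(i,j,h)$ appears. The resulting tiling is computable. This proves row (iii).

If $X$ is regular, take a finite monoid recognising $X\cap C$, and $p\ge1$ such that all $p$-th powers in it are idempotent. By (8), for $i,j\ge p$ and fixed $h$, membership of $c(i,j,h)$ in $X\cap C$ depends only on $i$ and $j$ modulo $p$.

Choose the least available $h$ at each cell. The resulting tiling has periods $(p,0)$ and $(0,p)$ on the region $i,j\ge p$. Repeating a $p\times p$ block from that region gives a periodic tiling of the plane. This proves row (ii). ∎

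*Proof of Corollary 3.*

1. If $T$ has a periodic tiling, then $R_T$ has a decomposition into two regular languages. If $T$ has no tiling, then $R_T$ is prime. An algorithm for any of the stated problems would therefore separate the two sets in (T2).
2. By row (ii), each of the two properties holds for $R_T$ exactly when $T$ has a periodic tiling. Apply (T2) and Lemma 4.
3. Apply row (i), (T1) and Lemma 4.
4. Apply rows (i) and (iii) to the tile set in (T3). ∎

One refinement is not settled here. Over exactly two letters, decomposition with unrestricted factors is $\Pi^0_1$-hard and lies in $\Sigma^0_2$, but our proof of $\Sigma^0_2$-hardness uses a third letter.
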